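\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\bphi}{\bm\phi}

\title{Gravitating vortices in higher dimensions and K\"ahler cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gravitating vortices on a compact K\"ahler manifold of any dimension, that is, solutions of the abelian K\"ahler-Yang-Mills-Higgs equations. Suppose that the Higgs field vanishes along a smooth divisor to which no nonzero holomorphic vector field is tangent. We prove that every constant scalar curvature K\"ahler metric with cone angle $2\pi(1-2\alpha\tau)$ along this divisor is the large volume limit of smooth gravitating vortices. This is sharp. If a cone metric exists for some angle, then for all but at most two values of $\alpha\tau$, gravitating vortices of large volume exist if and only if the corresponding cone metric does. In particular, every polarized manifold carries gravitating vortices.
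\end{abstract}

\maketitle

\section{Introduction}

In the Abelian Higgs model coupled with gravity, a straight cosmic string has a smooth core, and far from the core the surface orthogonal to it is a cone \cite{CG}. Self-dual strings are described by the case $c=0$ of the \emph{gravitating vortex} equations \cite{AGG2}
\begin{equation}\label{GV}
\left\{
\begin{aligned}
iF_h+\tfrac12(|\bphi|_h^2-\tau)\omega&=0,\\
\Ric\omega-2\alpha\,\ddb|\bphi|_h^2-2\alpha\tau\, iF_h&=c\,\omega .
\end{aligned}\right.
\end{equation}
The data are a holomorphic line bundle $L$ on a compact Riemann surface, a nonzero holomorphic section $\bphi$, and constants $\alpha,\tau>0$. The unknowns are a K\"ahler metric $\omega$ and a Hermitian metric $h$, and $c$ is topological. The system arises from the K\"ahler-Yang-Mills equations, which were proposed in \cite{AGG1} to give canonical metrics on a K\"ahler manifold and a bundle simultaneously.

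Much is known on Riemann surfaces. Solutions were found for $c=0$ in \cite{Yang}, for $c>0$ in \cite{FPY}, and in positive genus, for ranges of $\alpha$, in \cite{AGGP,AGGPY}. Yao constructed twisted and singular solutions in \cite{Yao1}, and showed in \cite{Yao2} that flat cone metrics on the sphere arise as large volume limits when $c=0$. In higher dimensions, obstructions are given in \cite{AGG3}. For the equations without Higgs field there are solutions at weak coupling \cite{AGG1}, examples on ruled surfaces \cite{KT} and a uniqueness theorem \cite{PY}. We know of no general existence theorem with a Higgs field, in dimension at least two, for a coupling that is not small.

This article proves such a theorem. On a compact K\"ahler manifold $X$ of dimension $n$, the system \eqref{GV} becomes
\begin{equation}\label{KYMH}
\left\{
\begin{aligned}
i\Lambda F_h+\tfrac12(|\bphi|_h^2-\tau)&=0,\\
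S_\omega-2\alpha\Lambda\,\ddb|\bphi|_h^2-2\alpha\tau\, i\Lambda F_h-\alpha\Lambda^2(F_h\wedge F_h)&=c,
\end{aligned}\right.
\end{equation}
where $\Lambda$ is contraction with $\omega$ and $S_\omega=\Lambda\Ric\omega$. Up to normalization, these are the K\"ahler-Yang-Mills-Higgs equations of \cite{AGG3} for a line bundle with a section. For $n\ge2$ the second equation no longer integrates to a second order equation, and it is quadratic in the full curvature $F_h$. The estimates used on Riemann surfaces therefore do not apply.

The substitution $(\omega,h,\tau,\alpha)\mapsto(\lambda\omega,h/\lambda,\tau/\lambda,\lambda\alpha)$ takes solutions to solutions. So the \emph{large volume limit}, in which $\alpha,\tau$ are fixed and the K\"ahler class is dilated, is the same as the limit $\tau\to\infty$ in a fixed class $[\omega_0]$ with
\[
b:=2\alpha\tau\quad\text{fixed.}
\]
We use the second description. Let $D=\sum m_jD_j\ne0$ be the zero divisor of $\bphi$. We assume
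\begin{itemize}
\item[({\bf H})] the $D_j$ are smooth and disjoint, and no nonzero holomorphic vector field on $X$ is tangent to all of them.
\end{itemize}

Suppose that $bm_j<1$ and that $[\omega_0]$ contains a constant scalar curvature K\"ahler (cscK) metric with cone angle $2\pi(1-bm_j)$ along $D_j$. Our first result, Theorem \ref{thm:exist}, is that \eqref{KYMH} then has smooth solutions for all large $\tau$, which converge to the cone metric. The inequality $bm_j<1$ is the numerical assumption on the zeros of $\bphi$ in \cite[Section 5]{Yao1}.

Our second result, Theorem \ref{thm:sharp}, is a converse. For reduced $D$, the $b\in(0,1)$ for which the cone metric exists form an interval $\mathcal I$. If $\mathcal I$ is nonempty and $b>0$ is not one of its endpoints, then
\[
\text{\eqref{KYMH} is solvable for arbitrarily large }\tau\iff b\in\mathcal I .
\]
By Zheng's theorem \cite{Zh2}, the right hand side is the coercivity of the log K-energy. Known existence results for cone metrics then give gravitating vortices on every polarized manifold, including those with no cscK metric (Corollary \ref{cor}). The endpoints of $\mathcal I$, singular divisors and pairs with vector fields are not treated.

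The article is arranged as follows. Section \ref{s2} rewrites the system and computes the second variation of its energy. Section \ref{s3} replaces the cone singularity by a planar cosmic string in each normal slice to $D$. Section \ref{s4} proves linear estimates which are uniform in $\tau$. Their main point is that, after commuting with vector fields tangent to $D$, pointwise bounds reduce to the Poisson equation in one complex variable. In Section \ref{s5} we solve the equations to all orders and then exactly; this last scheme, which needs only a polynomial bound for the inverse, is the one used by Fine \cite{Fi}. Section \ref{s6} proves the converse by comparing the energy with the log K-energy.

\section{The coupled system \& its energy}\label{s2}

\subsection{The PDE system}
Write $\xi^{[k]}=\xi^k/k!$ (zero for $k<0$) and $\Delta=\Lambda\ddb$. For a real $(1,1)$-form $\xi$ put
\[
\sigma_2(\xi)=\xi^{[2]}\wedge\omega^{[n-2]}/\omega^{[n]}=\tfrac12\big((\Lambda\xi)^2-|\xi|^2\big)=\tfrac14\Lambda^2(\xi\wedge\xi).
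\]
We take $X$ connected and, by scaling, $\int_X\omega_0^{[n]}=1$. Fix a metric $h_0$ on $L$ with $|\bphi|:=|\bphi|_{h_0}\le1$, and let $\chi_0=iF_{h_0}$ and $\theta=\Ric\omega_0-b\chi_0$. Set
\[
\e^2=2/\tau,\quad \omega=\omega_0+\ddb\psi,\quad h=\tau h_0e^u,\quad \Phi=e^u|\bphi|^2,\quad \chi=\chi_0-\ddb u .
\]
Then \eqref{KYMH} reads $\e^2\Lambda\chi+\Phi-1=0$ and $\cS=0$, where
\[
\cS=S_\omega-\bar S-b\mu,\qquad \mu=\Delta\Phi+\Lambda\chi-\e^2\sigma_2(\chi)-\bar\mu .
\]
The topological constants $\bar S,\bar\mu$ make $S_\omega-\bar S$ and $\mu$ have mean zero. As in \cite{CC}, we introduce a third unknown $G$, and we put $\rho=\theta-\ddb G$ and
\begin{equation}\label{E}
\begin{aligned}
E_1&=\log(\omega^n/\omega_0^n)-G-b(u-\Phi+1),\\
E_2&=\Lambda\rho+b\e^2\sigma_2(\chi)-c,\\
E_3&=\e^2\Lambda\chi+\Phi-1 .
\end{aligned}
\end{equation}
Then $\cS=E_2-\Delta E_1$. In particular $\int_XE_2\,\omega^n=0$ for every triple $(\psi,G,u)$.

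\subsection{The second variation}
For a closed real $(k,k)$-form $\vartheta$, let $\cJ_\vartheta$ be the functional with $\cJ_\vartheta(0)=0$ and differential $\int\dot\psi\,(\vartheta\wedge\omega^{[n-k]}-c_\vartheta\omega^{[n]})$. Here $c_\vartheta$ makes it invariant under adding constants to $\psi$. The K-energy is $\cK=\int\log(\omega^n/\omega_0^n)\,\omega^{[n]}-\cJ_{\Ric\omega_0}$. Define
\begin{equation}\label{energy}
\begin{gathered}
\cM=\cK+b\cV,\qquad \cV=\int(\Phi-u)\,\omega^{[n]}+\cJ_{\chi_0}+\e^2\mathcal R,\\
\mathcal R=\frac12\int u\,(\chi_0+\chi)\wedge\omega^{[n-1]}-\cJ_{\chi_0^{[2]}} .
\end{gathered}
\end{equation}
Integration by parts gives $d\cV=\int(\dot\psi\mu+\dot uE_3)\,\omega^{[n]}$, and so
\[
d\cM=\int(b\dot uE_3-\dot\psi\cS)\,\omega^{[n]} .
\]
The critical points of $\cM$ are thus the solutions of \eqref{KYMH}.

Let $Y=\nabla^{1,0}\dot\psi$ and $\iota_Y\chi=Y^j\chi_{j\bar k}d\bar z^k$. Let $|\cdot|_u$ and $\nabla$ be the norm and Chern connection of $h_0e^u$. For $n=1$, the sum of squares below is the one used for openness in \cite{FPY,Yao1}.

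\begin{lemma}\label{hess}
Along any smooth path $(\psi_t,u_t)$, with $\varkappa=-\ddot u+2\operatorname{Re}Y(\dot u)+\chi_{j\bar k}Y^j\overline{Y^k}$,
\begin{align}
\cV''&=\int\Big(|\dot u\bphi-\nabla_Y\bphi|_u^2+\e^2|\bar\partial\dot u+\iota_Y\chi|^2+(\ddot\psi-|Y|^2)\mu-\varkappa E_3\Big)\omega^{[n]},\label{V2}\\
\cM''&=Q(\dot\psi,\dot u)-\int\big((\ddot\psi-|Y|^2)\cS+b\varkappa E_3\big)\omega^{[n]},\label{M2}
\end{align}
where $Q=\int\big(|\bar\partial Y|^2+b|\dot u\bphi-\nabla_Y\bphi|_u^2+b\e^2|\bar\partial\dot u+\iota_Y\chi|^2\big)\omega^{[n]}$.
\end{lemma}

\begin{proof}
Put $t=\zeta+\bar\zeta$. Let $\hat\omega=\omega_0+\ddb\psi$ and $\hat\chi=\chi_0-\ddb u$ on the product of $X$ with a strip in the $\zeta$-plane. Applying $\ddb$ to each term of \eqref{energy} shows that $\cV''\,id\zeta\wedge d\bar\zeta$ is the fibre integral of
\[
(\ddb\Phi+\hat\chi)\wedge\hat\omega^{[n]}-\e^2\hat\chi^{[2]}\wedge\hat\omega^{[n-1]}-\bar\mu\,\hat\omega^{[n+1]} .
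\]
The field $H=\partial_\zeta-Y$ is $\hat\omega$-orthogonal to the fibres, and
\[
\hat\omega_{H\bar H}=\ddot\psi-|Y|^2,\qquad \hat\chi_{H\bar H}=\varkappa,\qquad \Phi_{H\bar H}=|\dot u\bphi-\nabla_Y\bphi|_u^2-\Phi\varkappa .
\]
The mixed part of $\hat\chi$ is $-(\bar\partial\dot u+\iota_Y\chi)$. Hence $\hat\chi^{[2]}\wedge\hat\omega^{[n-1]}$ has density $\varkappa\Lambda\chi-|\bar\partial\dot u+\iota_Y\chi|^2+\hat\omega_{H\bar H}\sigma_2(\chi)$. Collecting terms gives \eqref{V2}. Adding the standard formula $\cK''=\int\big(|\bar\partial Y|^2-(\ddot\psi-|Y|^2)(S_\omega-\bar S)\big)\omega^{[n]}$ gives \eqref{M2}.
\end{proof}

\section{Smoothing cone metrics by cosmic strings}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume ({\bf H}) and $\beta_j:=1-bm_j>0$.

\subsection{Conormal bounds}
Cover $X$ by finitely many holomorphic charts $(z,y_2,\dots,y_n)$. Each either stays away from $D$, or meets it in a single component $D_j=\{z=0\}$. In a chart of the second kind we drop the index $j$ and set
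\[
\delta=\e^{1/\beta},\qquad \varrho=(|z|^2+\delta^2)^{1/2},\qquad r=\varrho^\beta\ge\e,\qquad e_1=\varrho^{1-\beta}\partial_z,\quad e_k=\partial_{y_k} .
\]
The letter $V$ denotes the real or imaginary part of one of $z\partial_z$, $\delta\partial_z$, $\partial_{y_k}$, and $V^l$ denotes any product of $l$ such fields. These fields commute with $\ddb$. In a chart of the first kind, $r=1$ and $e_a,V$ are coordinate fields.

For a family of smooth functions $f=f_\e$ and a positive weight $\varpi$, we write
\[
f=\cO(\varpi)\quad\text{if}\quad |V^lf|\le C_l\,\varpi\ \text{ for all }l\ge0,
\]
locally uniformly in each chart and uniformly in $\e$. It is equivalent to use products of $\varrho\partial_z,\varrho\partial_{\bar z},\partial_{y_k},\partial_{\bar y_k}$, so the notion does not depend on the charts. For forms it refers to components in the frame $e_a$. The same notion on $X\setminus D$ with $\delta=0$ is denoted $\cO_0$.

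Call a $(1,1)$-form \emph{logarithmic} if its normal, mixed and tangential components are $\cO(r^{-2})$, $\cO(r^{-1})$ and $\cO(1)$ respectively. If $f=\cO(1)$ then $\ddb f$ is logarithmic. Since $dz$ and $d\bar z$ each occur at most once in a wedge product,
\begin{equation}\label{wedge}
\xi\wedge\xi'=\cO(r^{-2})\quad\text{for logarithmic }\xi,\xi' .
\end{equation}
This is the reason why the quadratic term $\e^2\sigma_2(\chi)$ will be a perturbation.

\subsection{Cone metrics}
We recall Donaldson's spaces \cite{Do}, in which H\"older continuity refers to the model cone metric. A form is in $C^{\gamma,\beta}$ if its components in the frame $e_a$ (with $\delta=0$) are $\gamma$-H\"older, and those with exactly one normal index vanish on $D$. A function $f$ is in $C^{2,\gamma,\beta}$ if $f,df,\ddb f\in C^{\gamma,\beta}$.

\begin{definition}[cscK cone metric]
A \emph{cscK cone metric} with angles $2\pi\beta_j$ is a form $\omega_D=\omega_0+\ddb\psi_D$, with $\psi_D\in C^{2,\gamma,\beta}$ for some $\gamma>0$, which is uniformly positive in the frames $e_a$ and is smooth with constant scalar curvature $c_0$ on $X\setminus D$.
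\end{definition}

The metrics of \cite{JMR,Zh2,AHZ} have this regularity; see \cite[Section 4]{Zh1}. Fix such an $\omega_D$, and decrease $\gamma$ so that
\[
\gamma\le\tfrac12,\qquad \beta_j(1+\gamma)<1,\qquad \beta_j(2+\gamma)\ne1 .
\]
Define $G_D\in C^{\gamma,\beta}$ by the first of the equations
\begin{equation}\label{cone}
\omega_D^n=e^{G_D}|\bphi|^{-2b}\omega_0^n,\qquad \Lambda_{\omega_D}(\theta-\ddb G_D)=c_0 .
\end{equation}
The second holds because $\Ric\omega_D=\theta-\ddb G_D$ off $D$. Finer expansions than the following one can be found in \cite{JMR,Zh1}; we prove what we need.

\begin{lemma}\label{expand}
There are Hermitian norms for defining sections $\bm s_j$ of $D_j$, and functions $\psi^\flat,G^\flat\in C^\infty(X)$, such that
\[
\psi_D=\psi^\flat+\sum_j|\bm s_j|^{2\beta_j}+R,\qquad G_D=G^\flat+R',
\]
with $R=\cO_0(r^{2+\gamma})$ and $R'=\cO_0(r^2)$.
\end{lemma}

\begin{proof}
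We use the conical Schauder theory \cite{Do,GS}. A bounded function whose $\omega_D$-Laplacian is in $C^{\gamma,\beta}$ lies in $C^{2,\gamma,\beta}$. Moreover, the interior $C^{2,\gamma,\beta}$ estimate holds for the trace of $\ddb$ with respect to any uniformly positive $C^{\gamma,\beta}$ form. The first fact gives $G_D\in C^{2,\gamma,\beta}$.

The flows of the fields $V$ are holomorphic, preserve these spaces, and multiply the model volume form by constants. Also $V$ maps $C^{2,\gamma,\beta}$ to $C^{\gamma,\beta}$. Difference quotients of the first equation of \eqref{cone} along these flows give $V\psi_D\in C^{2,\gamma,\beta}$. Those of the second then give $VG_D\in C^{2,\gamma,\beta}$. Repeating this with the differentiated equations, we find that all $V^l\psi_D$ and $V^lG_D$ lie in $C^{2,\gamma,\beta}$.

Let $f$ be $\psi_D$ or $G_D$, and let $f_{1\bar1}=|z|^{2-2\beta}f_{z\bar z}$. All $V^lf_{1\bar1}$ are H\"older continuous. They vanish on $D$ whenever $V^l$ contains the radial or the angular field, because a nonzero limit would make the primitive unbounded or multivalued. So $A(y)=f_{1\bar1}(0,y)$ is smooth, and
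\[
g:=\big(f-\beta^{-2}A|z|^{2\beta}\big)_{z\bar z}=\cO_0(|z|^{d-2}),\qquad d=\beta(2+\gamma)\in(0,1)\cup(1,2).
\]
With a cutoff $\eta$ equal to $1$ near $0$, put
\[
R_1(z,y)=\frac1\pi\int_{\mathbb C}\Big(\log\Big|1-\frac z\zeta\Big|^2+\bm 1_{d>1}\,2\operatorname{Re}\frac z\zeta\Big)\eta(\zeta)g(\zeta,y)\,d^2\zeta .
\]
The kernel is integrable against $|\zeta|^{d-2}$, and it is invariant under simultaneous rotation and dilation of $z$ and $\zeta$. Hence $R_1=\cO_0(|z|^d)=\cO_0(r^{2+\gamma})$. Near $z=0$ the function $f-\beta^{-2}A|z|^{2\beta}-R_1$ and its $y$-derivatives are bounded and harmonic in $z$, so this function is smooth.

For $f=\psi_D$, the function $A>0$ is the normal component of $\omega_D$ on $D$. Therefore $(\beta^{-2}A)^{1/\beta}|z|^2$ defines a Hermitian metric on the normal bundle of $D_j$. Extend it to the line bundle of $D_j$. Then $|\bm s_j|^{2\beta}-\beta^{-2}A|z|^{2\beta}=\cO_0(|z|^{2\beta+1})$, which is $\cO_0(r^{2+\gamma})$. A partition of unity completes the proof.
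\end{proof}

\subsection{The planar string}
The radial string is classical \cite{CG,CHMY}. We include the short shooting argument in our normalization. Given a function $W$, write
\[
q=e^{b(W-e^W+1)},\qquad p=\beta^2|x|^{2\beta-2}q,\qquad x\in\mathbb C .
\]

\begin{lemma}\label{string}
If $\beta=1-bm>0$, there is a negative, radially increasing solution of $W_{x\bar x}=p\,(e^W-1)$ such that $W-m\log|x|^2$ is smooth on $\mathbb C$. It decays at infinity, with all its derivatives, faster than any power of $|x|$.
\end{lemma}

\begin{proof}
In the variable $t=\log|x|^2$ the equation is $W''=\beta^2e^{\beta t}q\,(e^W-1)$. As $\beta+bm=1$, the function $W-mt$ satisfies a semilinear Poisson equation with smooth coefficients on $\mathbb C$. So for each $a\in\mathbb R$ there is a unique radial solution with $W-mt$ smooth and equal to $a$ at $x=0$. It is global, because $|W''|\le Ce^{\beta t}$ with $C$ independent of $a$.

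Consider the set of $a$ for which $W$ vanishes before $W'$ does, and the set for which $W'$ vanishes first. The two cannot vanish together, since $W\not\equiv0$. In each case the first zero is simple, so both sets are open. The first contains all large $a$, by the bound on $W''$. For $a\to-\infty$, put $t'=t+ba$ and $W=mt'+\beta a+v$. Then $v$ converges to the solution $-\frac2b\log(1+\frac b2\beta^2e^{b+t'})$ of $v''=-\beta^2e^{b+t'+bv}$. Since $m-2/b<0$, the second set contains all very negative $a$.

Some $a$ lies in neither set, and then $W<0<W'$ everywhere. The limit of $W$ at infinity is $0$, as otherwise $W'$ would become negative. For each $k$ we have $(-W)''\ge k^2(-W)$ for large $t$. This gives the decay of $W$, and the equation gives that of its derivatives.
\end{proof}

The function $p$ is smooth and comparable to $(1+|x|)^{2\beta-2}$. Let $P$ be a smooth radial solution of $P_{x\bar x}=p$. Up to a rapidly decaying term, $P-|x|^{2\beta}$ is affine in $\log|x|$ for $|x|\ge1$. The function $Z=dW/dt$ is smooth, positive and rapidly decaying. Differentiating the ODE gives
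\begin{equation}\label{Z}
-p^{-1}Z_{x\bar x}+\big(e^W-b(1-e^W)^2\big)Z=\beta(1-e^W).
\end{equation}

\subsection{The first approximation}
Let $x_j=|\bm s_j|/\delta_j$. Let $\eta=\prod_j\eta_0(x_j)$, where the smooth function $\eta_0$ is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define smooth functions on $X$ by
\begin{equation}\label{first}
\psi=\psi^\flat+\e^2\sum_jP_j(x_j)+\eta R,\quad G=G^\flat+\eta R',\quad u=\sum_jW_j(x_j)-\log|\bphi|^2 .
\end{equation}
Until Section \ref{ss:exist}, the symbols $\omega,\rho,\chi,\Phi,\Delta$ refer to this triple. In a chart meeting $D$, let $\nu$ be the multiple of $i\,dz\wedge d\bar z$ with $\Lambda\nu=1$, so that $|\nu|=1$. In the other charts let $\nu=0$.

\begin{proposition}\label{approx}
For small $\e$ the following hold.
\begin{enumerate}
\item $\omega$ and $\rho$ are $\cO(1)$. The form $\omega$ is uniformly positive in the frames $e_a$, and its mixed components are $\cO(r^\gamma)$. Also $\omega\to\omega_D$ and $\rho\to\Ric\omega_D$ in $C^\infty_{\rm loc}(X\setminus D)$.
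\item $1-\Phi=\cO(\e/r)$, the form $\chi$ is logarithmic, and $\e^2\chi=(1-\Phi)\nu+\cO(\e^\gamma)$.
\item $E_1,E_3=\cO(\e^\gamma)$ and $E_2=\cO(\e^\gamma r^{-\gamma})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from $D_j$, the functions $\e^2P_j(x_j)-|\bm s_j|^{2\beta_j}$ and $W_j(x_j)$ are $O(\e^2|\log\e|)$ in every $C^k$. So it suffices to work in a chart meeting one component, and to ignore the others. Write $|\bm s|^2=a(z,y)|z|^2$ and
\[
\nu_0=\beta^2a(0,y)\,|\bm s|^{2\beta-2}q(x)\,i\,dz\wedge d\bar z .
\]
The component of $\nu_0$ is $\cO(1)$ and bounded below, and $\nu_0/q$ does not depend on $\e$. If $F$ is radial and $|\partial^kF|\le C_k(1+|x|)^{d-k}$ for all $k$, the chain rule gives
\begin{equation}\label{chain}
\e^2\,\ddb F(x)=p^{-1}F_{x\bar x}\,\nu_0+\cO\big(\e^2r^{-1}(r/\e)^{d/\beta}\big).
\end{equation}
Indeed $1+x$ is comparable to $(r/\e)^{1/\beta}$, which bounds the mixed and tangential components. In the normal component, the dependence of $a$ on $z$ only produces terms with an extra factor $\varrho\le Cr$.

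Let $\omega_T(y)>0$ be the tangential part of $\omega_D$ on $D$. Taking $F=P$ and $d=2\beta$, and using Lemma \ref{expand}, we get
\begin{equation}\label{prod}
\omega=\nu_0+\omega_T+\cO(r^\gamma),\qquad \omega_D=\nu_0/q+\omega_T+\cO_0(r^\gamma).
\end{equation}
Since $\eta R'=\cO(r^2)$, this proves (1). It also gives $\nu_0=\nu+\cO(r^\gamma)$.

Off $D$ we have $\chi=-\ddb W(x)$. The term $m\log x^2$ of $W$ near $x=0$ contributes only a fixed smooth form. So \eqref{chain} applies to $W$ with $d=0$. This gives (2) and $E_3=\cO(\e^\gamma)$.

On $\{x\ge2\}$, apply \eqref{chain} to $P-|x|^{2\beta}$ with $d=\beta$. We obtain
\[
\omega_D=\omega-(1-q^{-1})\nu_0+\cO(\e),\qquad 1-q^{-1}=\cO(\e/r).
\]
As $\nu_0$ has rank one, $\omega_D^n=(q^{-1}+\cO(\e^\gamma))\,\omega^n$. In this region $G=G_D$, so $E_1=\log(\omega^n/q\omega_D^n)=\cO(\e^\gamma)$ and $\Lambda\rho-c_0=\cO(\e/r)$.

On $\{x\le3\}$, $r$ is comparable to $\e$, so the last bound holds there by (1). The quotient $qe^{G^\flat}|\bphi|^{-2b}\omega_0^n/(n\nu_0\wedge\omega_T^{n-1})$ is smooth and independent of $\e$. It equals $1$ on $D$ by \eqref{cone} and \eqref{prod}. Hence $E_1=\cO(\e^\gamma)$ here too.

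Finally $\e^2\sigma_2(\chi)=\cO(\e^2r^{-2})$ by \eqref{wedge}, so $E_2=c_0-c+\cO(\e^\gamma r^{-\gamma})$. The constant is $O(\e^\gamma)$ because $E_2$ has mean zero.
\end{proof}

\section{Linear estimates}\label{s4}

In this section $L^2$ norms are taken with respect to $\omega$, and ``bounded'' means bounded uniformly in $\e$. The parameter $\e$ may also run through a sequence.

\subsection{The Poisson equation}

\begin{lemma}\label{poisson}
If $f$ is bounded in $L^2$ and $\Delta f=\cO(r^{-\gamma})$, then
\[
f=\cO(1),\qquad e_1f=\cO(r^\gamma),\qquad \ddb f=(\Delta f)\,\nu+\cO(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that if $f$ and $V^k\Delta f$ for $k\le l$ are bounded in $L^2_{\rm loc}$, then so are $V^lf$, $dV^lf$ and $\ddb V^lf$. Since $\omega\ge C^{-1}\omega_0$, a fixed cutoff $\eta$ has bounded $d\eta$ and $\ddb\eta$. So the case $l=0$ follows from Caccioppoli's inequality and the K\"ahler identity $\|\ddb(\eta f)\|_{L^2}=\|\Delta(\eta f)\|_{L^2}$. For the induction, note that $V$ has bounded length and that
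\[
\Delta(Vf)=V\Delta f+\langle \operatorname{Lie}_V\omega,\ddb f\rangle,\qquad \operatorname{Lie}_V\omega=\cO(1).
\]
Thus $\Delta V^lf-V^l\Delta f$ is controlled by the $\ddb V^kf$ with $k<l$, and we apply the case $l=0$ to $V^lf$. As $r^{-\gamma}$ is bounded in $L^2$, the claim applies here for all $l$.

\emph{Step 2.} A cell $\{|z-z_0|<\varrho(z_0)/C,\ |y-y_0|<1/C\}$ has volume comparable to $r^2$. Rescale it to unit size and apply the Sobolev inequality. Since $[V,e_1]=\cO(1)e_1$, Step 1 gives $df=\cO(r^{-1})$. Therefore $|\partial_zV^lf|\le C_l/\varrho$. Integrating along rays gives $|V^lf|\le C_l(1+|\log\varrho|)$, and in particular $f=\cO(r^{-\gamma})$.

\emph{Step 3.} The tangential components of $\ddb f$ are now $\cO(r^{-\gamma})$, and the mixed ones are $\cO(r^{-1})$. In $\Delta f$ the mixed components have coefficients $\cO(r^\gamma)$. Solving for the normal component and using $\gamma\le\frac12$, we get $\varrho^{2-2\beta}f_{z\bar z}=\cO(r^{\gamma-1})$. So
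\[
|(V^lf)_{z\bar z}|\le C_l\,\varrho^{d-2},\qquad d=\beta(1+\gamma)\in(0,1).
\]
The Cauchy-Pompeiu formula on a fixed disc gives
\[
|\partial_zV^lf|\le C+C\int\frac{\varrho(\zeta)^{d-2}}{|z-\zeta|}\,d^2\zeta\le C\varrho^{d-1}.
\]
This says that $e_1f=\cO(r^\gamma)$, and integration gives $f=\cO(1)$. All components of $\ddb f$ except the normal one are therefore $\cO(1)$. Taking the trace determines the normal one.
\end{proof}

\subsection{The equations for the metric}

\begin{proposition}\label{outer}
Let $f_1,f_2=\cO(r^{-\gamma})$. For small $\e$ there are functions $\dot\psi,\dot G=\cO(1)$ and a bounded constant $\lambda$ with
\begin{equation}\label{outereq}
\Delta\dot\psi-\dot G=f_1,\qquad -\Delta\dot G-\langle\rho,\ddb\dot\psi\rangle=f_2+\lambda .
\end{equation}
They satisfy $\ddb\dot\psi=f_1\nu+\cO(1)$ and $\ddb\dot G=\cO(r^{-\gamma})$.
\end{proposition}

\begin{proof}
Normalize $\int\dot\psi\,\omega^n=0$. First consider solutions for which
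\[
N_\e=\|\dot\psi\|_{L^2}+\|\dot G\|_{L^2}+|\lambda|
\]
is bounded. Apply Step 1 above alternately to the two equations. A bound for $V^k\dot G$, $k\le l$, in $L^2_{\rm loc}$ gives one for $\ddb V^l\dot\psi$, then for $V^l\Delta\dot G$, then for $dV^l\dot G$, and so for $V^{l+1}\dot G$. Step 2 now gives $\dot G=\cO(r^{-\gamma})$. Lemma \ref{poisson} then applies first to $\dot\psi$ and next to $\dot G$. It yields all the stated bounds, together with $e_1\dot\psi,\,e_1\dot G=\cO(r^\gamma)$.

For fixed $\e$, the problem \eqref{outereq} for $(\dot\psi,\dot G,\lambda)$ has index zero. Indeed, it is uniquely solvable when the lower order term containing $\rho$ is deleted. So if the proposition fails, then along some sequence $\e\to0$ either there is a kernel or $N_\e\to\infty$. In both cases we rescale so that $N_\e=1$, and the data tend to zero. By the bounds just proved, a subsequence converges boundedly and in $C^\infty_{\rm loc}(X\setminus D)$. The limit is a \emph{nonzero} triple satisfying, for the metric $\omega_D$,
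\[
\dot G=\Delta\dot\psi,\qquad \Delta^2\dot\psi+\langle\Ric\omega_D,\ddb\dot\psi\rangle=-\lambda,\qquad \int\dot\psi\,\omega_D^n=0 .
\]
Moreover $\dot\psi,\dot G=\cO_0(1)$ and $e_1\dot\psi,\,e_1\dot G=\cO_0(r^\gamma)$.

By \eqref{prod}, the field $Y=\nabla^{1,0}\dot\psi$ is the tangential $\omega_T$-gradient of $\dot\psi$ plus $\cO_0(r^\gamma)$. Hence $|Y|\le C$ and $|\bar\partial Y|\le Cr^{\gamma-1}$. The divergence of $\bar\partial Y$ corresponds to the form $\bar\partial\dot G+\iota_Y\Ric\omega_D$, which is bounded. Since the scalar curvature is constant, the divergence of this form is $\Delta^2\dot\psi+\langle\Ric\omega_D,\ddb\dot\psi\rangle$.

Take cutoffs $\eta_t$ vanishing near $D$, whose gradients are $O(1/t)$ and are supported where $r$ is comparable to $t$. That region has volume $O(t^2)$. Two integrations by parts give
\[
\int\eta_t|\bar\partial Y|^2\omega_D^n=-\lambda\int\eta_t\dot\psi\,\omega_D^n+O(t^\gamma)\longrightarrow0\qquad(t\to0).
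\]
So $Y$ is holomorphic off $D$. It is bounded and its $\partial_z$-coefficient is $O(|z|^{1-\beta})$, so it extends to a holomorphic vector field tangent to $D$. By ({\bf H}), $Y=0$. Then $\dot\psi$, $\dot G$ and $\lambda$ all vanish, a contradiction.
\end{proof}

\subsection{The equation for the vortex}
The back-reaction of the metric changes the potential $\Phi$ of the linearized vortex equation into
\[
U=\Phi-b(1-\Phi)^2 ,
\]
which is negative near $D$. The dilation mode $Z$ restores the maximum principle.

\begin{proposition}\label{inner}
For small $\e$ the operator $\mathcal H=-\e^2\Delta+U$ is invertible. If $\mathcal H\dot u=\cO(1)$, then $\dot u=\cO(1)$.
\end{proposition}

\begin{proof}
Let $\Theta=1+(1+b)\sum_j\beta_j^{-1}Z_j(x_j)$, so that $1\le\Theta\le C$. By \eqref{Z} and \eqref{chain},
\[
\mathcal H\Theta=U+(1+b)(1-\Phi)+\cO(\e^\gamma)\ge\tfrac12 .
\]
The maximum principle for $\dot u/\Theta$ gives $\sup|\dot u|\le C\sup|\mathcal H\dot u|$. Being self-adjoint and injective, $\mathcal H$ is invertible.

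Near any point, the metric $\e^{-2}\omega$ and the function $U$ are uniformly smooth on a ball of fixed size in the coordinates $\big(\varrho(z_0)^{\beta-1}(z-z_0),\,y-y_0\big)/\e$. Let $\mathcal B$ be the class of families which are bounded together with all their derivatives along $\e e_a$ and $\e\bar e_a$. The sup bound and interior estimates show that $\mathcal H\dot u\in\mathcal B$ implies $\dot u\in\mathcal B$.

Make the fields $V$ global by multiplying them by fixed cutoffs. The operators generated by $\e e_a$, $\e\bar e_a$ and $\cO(1)$ functions preserve $\mathcal B$. They include $\mathcal H$, and they are stable under commutators with $V$. Hence $\mathcal H(V^l\dot u)-V^l\mathcal H\dot u$ is a sum of such operators applied to the $V^k\dot u$ with $k<l$. By induction, $V^l\dot u\in\mathcal B$ for all $l$.
\end{proof}

\section{Gravitating vortices along a divisor}\label{s5}

\subsection{Approximation to all orders}
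Say that a correction $(\dot\psi,\dot G,\dot u)$ has \emph{order $N$} if
\[
\dot\psi,\ \ddb\dot\psi,\ \dot G,\ \dot u=\cO(\e^N),\qquad \ddb\dot G=\cO(\e^Nr^{-\gamma}).
\]
Say that an error $(f_1,f_2,f_3)$ has \emph{order $N$} if $f_1,f_3=\cO(\e^N)$ and $f_2=\cO(\e^Nr^{-\gamma})$. Denote the triple \eqref{first} by $v_0$. The linearization of $E=(E_1,E_2,E_3)$ at $v_0$, with the $\sigma_2$ term left out, is
\[
\begin{aligned}
\cL_1&=\Delta\dot\psi-\dot G-b(1-\Phi)\dot u,\\
\cL_2&=-\Delta\dot G-\langle\rho,\ddb\dot\psi\rangle,\\
\cL_3&=-\e^2\Delta\dot u+\Phi\dot u-\e^2\langle\chi,\ddb\dot\psi\rangle .
\end{aligned}
\]

\begin{lemma}\label{param}
For each error $f$ of order $N$ there is a correction $\dot v$ of order $N$ such that $\cL\dot v-f$ has order $N+\gamma$, up to a constant in the second component.
\end{lemma}

\begin{proof}
By linearity we may take $N=0$. Let $(\psi_1,G_1)$ solve \eqref{outereq} with data $(f_1,f_2)$. Then $\ddb\psi_1=\cO(1)$. By Proposition \ref{inner} there is $\dot u=\cO(1)$ with
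\[
\mathcal H\dot u=f_3+\e^2\langle\chi,\ddb\psi_1\rangle .
\]
Let $(\psi_2,G_2)$ solve \eqref{outereq} with data $(b(1-\Phi)\dot u,0)$. These data are $\cO(\e^\gamma r^{-\gamma})$, so
\[
\ddb\psi_2=b(1-\Phi)\dot u\,\nu+\cO(\e^\gamma).
\]
By Proposition \ref{approx}(2), $\e^2\langle\chi,\ddb\psi_2\rangle=b(1-\Phi)^2\dot u+\cO(\e^\gamma)$. Hence $\dot v=(\psi_1+\psi_2,G_1+G_2,\dot u)$ has order $0$, with $\cL_1\dot v=f_1$, $\cL_2\dot v=f_2+\text{const}$ and $\cL_3\dot v=f_3+\cO(\e^\gamma)$.
\end{proof}

\begin{proposition}\label{allorders}
For every positive integer multiple $N$ of $\gamma$ there is a triple $v_N$ such that $v_N-v_0$ has order $\gamma$, and both $E(v_N)$ and $v_{N+\gamma}-v_N$ have order $N$.
\end{proposition}

\begin{proof}
Suppose that $v-v_0$ has order $\gamma$ and $\dot v$ has order $N$. We claim that $(dE_v-\cL)\dot v$ has order $N+\gamma$. In passing from $v_0$ to $v$, the coefficients $\omega$, $\Phi$ and $\e^2\chi$ change by $\cO(\e^\gamma)$, and $\rho$ changes by $\cO(\e^\gamma r^{-\gamma})$. Also $\e^2\ddb\dot u=\cO(\e^N)$. This deals with everything except the variation of $\e^2\sigma_2(\chi)$. Both $\chi$ and $\e^{-N}\ddb\dot u$ are logarithmic. By \eqref{wedge}, that variation is $\cO(\e^{N+2}r^{-2})$, and hence $\cO(\e^{N+\gamma}r^{-\gamma})$.

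Start from $v_\gamma=v_0$, using Proposition \ref{approx}(3). Given $v_N$, apply Lemma \ref{param} to $-E(v_N)$ and put $v_{N+\gamma}=v_N+\dot v$. Integrating the claim along the segment between them shows that $E(v_{N+\gamma})$ has order $N+\gamma$, up to a constant in $E_2$. This constant is $O(\e^{N+\gamma})$ because $E_2$ has mean zero.
\end{proof}

\subsection{Existence}\label{ss:exist}
We now discard $G$, and use Sobolev spaces $H^k$ defined by the fixed metrics $\omega_0,h_0$. Fix $k>n+2$. The gradient of $\cM$ is the smooth map
\[
\wp(\psi,u)=(-\cS,\ bE_3)\,\omega^n/\omega_0^n ,
\]
from an open subset of $H^{k+4}/\mathbb R\times H^{k+3}$ to $\mathring H^k\times H^{k+1}$. The circle denotes mean zero. Below, $K$ denotes exponents which may change from line to line and depend on $k$, but \emph{not on $N$}. The constants $C$ may depend on $N$.

An $\cO(1)$ family has $C^l$ norm at most $C(\min_j\delta_j)^{-l}$. So at $(\psi_N,u_N)$, each $C^l$ norm of $\psi_N$, $u_N$ and $e^{\pm u_N}$ is at most $C\e^{-K_l}$, and $\omega\ge C^{-1}\omega_0$. Since $\cS=E_2-\Delta E_1$, the functions $\cS$ and $E_3$, and hence $\wp(\psi_N,u_N)$, are $O(\e^{N-K})$ in $C^{k+1}$.

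\begin{lemma}\label{inverse}
If $N$ is large and $\e$ is small, then $d\wp$ at $(\psi_N,u_N)$ is invertible and $\|d\wp^{-1}\|\le C\e^{-K}$.
\end{lemma}

\begin{proof}
For a $(1,0)$ vector field $Y$ and a complex function $\zeta$, consider the $\e$-independent operator
\[
\mathcal D(Y,\zeta)=\big(\bar\partial Y,\ \bar\partial\zeta+\iota_Y\chi_0,\ \zeta\bphi-\nabla^{h_0}_Y\bphi\big).
\]
Its symbol is injective. If $\mathcal D(Y,\zeta)=0$, then $Y$ is holomorphic, and the last component shows that it is tangent to $D$. So $Y=0$ by ({\bf H}), and then $\zeta=0$. Consequently $\|Y\|_{H^1}+\|\zeta\|_{H^1}\le C\|\mathcal D(Y,\zeta)\|_{L^2}$.

Take $Y=\nabla^{1,0}\dot\psi$ and $\zeta=\dot u-Y(u_N)$. Then
\[
\dot u\bphi-\nabla_Y\bphi=\zeta\bphi-\nabla_Y^{h_0}\bphi,\qquad \bar\partial\dot u+\iota_Y\chi=\bar\partial\zeta+\iota_Y\chi_0+(\bar\partial Y)(u_N).
\]
It follows that
\[
Q(\dot\psi,\dot u)\ge C^{-1}\e^{K}\big(\|\dot\psi\|^2_{H^2/\mathbb R}+\|\dot u\|_{H^1}^2\big).
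\]
Apply \eqref{M2} to a straight line. It shows that the quadratic form of $d\wp$ differs from $Q$ by at most $C\e^{N-K}$ times the same squared norm. So for large $N$ it obeys the same kind of lower bound. The Lax-Milgram theorem gives unique weak solutions in $H^2/\mathbb R\times H^1$, with a bound $C\e^{-K}$.

Up to the factor $\omega^n/\omega_0^n$, the two rows of $d\wp$ have leading terms $\Delta^2\dot\psi$ and $-b\e^2\Delta\dot u$. Each involves at most two derivatives of the other unknown. Applying elliptic regularity alternately to the second and the first row gives the required norms. The constants are polynomial in $\e^{-1}$, since this is true of the ellipticity constants and of the $C^l$ norms of the coefficients.
\end{proof}

\begin{theorem}[Existence of gravitating vortices]\label{thm:exist}
Let $(X,\omega_0)$ be a compact connected K\"ahler manifold. Let $\bphi$ be a holomorphic section of a line bundle $L$, whose zero divisor $D=\sum m_jD_j$ satisfies {\rm({\bf H})}. Let $b>0$ satisfy $bm_j<1$ for all $j$. Suppose that $[\omega_0]$ contains a cscK cone metric $\omega_D$ with angle $2\pi(1-bm_j)$ along $D_j$.

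Then for all sufficiently large $\tau$, the system \eqref{KYMH} with $\alpha=b/(2\tau)$ has a smooth solution $(\omega_\tau,h_\tau)$ with $\omega_\tau\in[\omega_0]$. As $\tau\to\infty$,
\[
\omega_\tau\to\omega_D\quad\text{and}\quad \tau^{-1}|\bphi|^2_{h_\tau}\to1\quad\text{in }C^\infty_{\rm loc}(X\setminus D),
\]
and $iF_{h_\tau}\to2\pi[D]$ as currents. If $(\omega,h)$ is the glued pair \eqref{first}, then $|\omega_\tau-\omega|_\omega+|\log(h_\tau/h)|\le C\tau^{-\gamma/2}$ on all of $X$.
\end{theorem}

\begin{proof}
The map $\wp$ is a polynomial in $e^u$, $\omega_0^n/\omega^n$ and the derivatives of $\psi$ and $u$. So its second derivative is bounded by $C\e^{-K}$ on a ball of fixed small radius about $(\psi_N,u_N)$. By Lemma \ref{inverse}, for a suitable $K'$ independent of $N$, the map
\[
v\mapsto v-d\wp_{(\psi_N,u_N)}^{-1}\,\wp(v)
\]
has Lipschitz constant at most $\frac12$ on the ball of radius $\e^{K'}$. It moves the centre by $O(\e^{N-K})$. Fix $N$ large. Then for small $\e$, $\wp$ has a unique zero in this ball, at distance $O(\e^{N-K})$ from the centre. It is smooth by elliptic regularity.

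Larger values of $k$ and $N$ give the same solution for small $\e$, by this uniqueness and the last assertion of Proposition \ref{allorders}. So the solution is as close as we like, in any $C^l$, to $(\psi_N,u_N)$ for suitable $N$. As $v_N-v_0$ has order $\gamma$, the final estimate and the smooth convergence follow from Proposition \ref{approx}. Lastly, $\log\Phi\to0$ in $L^1$ and $iF_{h_\tau}=2\pi[D]-\ddb\log\Phi$.
\end{proof}

\section{The sharp range of the coupling constant}\label{s6}

\subsection{A lower bound for the energy}
The next lemma adapts the convexity arguments of \cite{AGGPY} (for $n=1$) and \cite{PY} (without Higgs field).

\begin{lemma}\label{min}
A solution of \eqref{KYMH} minimizes $\cM$.
\end{lemma}

\begin{proof}
Integrating $E_3=0$ gives the topological inequality $\e^2\int\chi_0\wedge\omega_0^{[n-1]}<1$. Under this condition, Bradlow's theorem \cite{Br} gives a unique solution $u(\psi)$ of $E_3=0$ for every K\"ahler potential $\psi$. It minimizes the convex functional $\cV(\psi,\cdot)$. It depends smoothly on $\psi$, since $-\e^2\Delta+\Phi$ is invertible. For $u=u(\psi)$, the identity $\Delta\Phi=|\nabla\bphi|_u^2-\Phi\Lambda\chi$ gives
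\[
\mu+\bar\mu=|\nabla\bphi|_u^2+\tfrac12\e^2\big((\Lambda\chi)^2+|\chi|^2\big)\ge0 .
\]

Let $\psi_0$ be the potential of the solution, and let $\psi_1$ be any other. By \cite{Ch} they are joined by smooth paths with $(\ddot\psi-|Y|^2)\omega^n=\kappa\,\omega_0^n$, which converge in $C^1$ to the weak geodesic as $\kappa\downarrow0$. By \eqref{V2}, $\tilde\cV(\psi)=\cV(\psi,u(\psi))$ satisfies $\tilde\cV''\ge-|\bar\mu|\kappa$ along these paths. In the limit,
\[
\tilde\cV(\psi_1)-\tilde\cV(\psi_0)\ge\int\dot\psi_0\,\mu\,\omega^{[n]},
\]
where $\dot\psi_0$ is the initial velocity of the weak geodesic and the integral is evaluated at $\psi_0$. Berman and Berndtsson \cite[Theorem 1.1, Lemma 3.5]{BB} prove that $\cK(\psi_1)-\cK(\psi_0)\ge-\int\dot\psi_0(S_\omega-\bar S)\,\omega^{[n]}$. Add $b$ times the first inequality to this one, and use $\cS=0$.
\end{proof}

\subsection{Comparison with the log K-energy}
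From now on, potentials are smooth and normalized by $\sup\psi=0$. Write $dV=\omega_0^{[n]}$ and $f_\psi=\omega_\psi^n/\omega_0^n$. Put
\[
I(\psi,\psi')=\int(\psi-\psi')(f_{\psi'}-f_\psi)\,dV,\qquad \operatorname{Ent}(f)=\int f\log f\,dV,
\]
and $I(\psi)=I(\psi,0)$. The \emph{log K-energy} of the pair $(X,bD)$ is
\[
\cK_b(\psi)=\int f_\psi\log\big(f_\psi|\bphi|^{2b}\big)\,dV-\cJ_\theta(\psi).
\]
It is affine in $b$. It is called \emph{coercive} if $\cK_b\ge\kappa I-C$ for some $\kappa>0$. For comparison, \eqref{energy} reads
\begin{equation}\label{Mform}
\cM(\psi,u)=\int f_\psi(\log f_\psi-bu+b\Phi)\,dV-\cJ_\theta(\psi)+b\e^2\mathcal R(\psi,u).
\end{equation}

We use two standard inequalities. The first is Jensen's inequality $\int gf\,dV\le\operatorname{Ent}(f)+\log\int e^g\,dV$ for probability densities $f$. With the positivity of Tian's $\alpha$-invariant, it gives $I(\psi)\le C(1+\operatorname{Ent}(f_\psi))$.

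For the second, let $a=2^{-n}$. Let $\psi,\psi',v_1,\dots,v_k$ be potentials with $I\le B$, and let $\vartheta$ be a product of $n-k$ forms chosen from $\omega_0,\chi_0,\theta$. Then
\begin{equation}\label{holder}
\Big|\int(\psi-\psi')\,\vartheta\wedge\omega_{v_1}\wedge\dots\wedge\omega_{v_k}\Big|\le C+C\,I(\psi,\psi')^aB^{1-a}.
\end{equation}
To see this, replace the $\omega_{v_j}$ by $\omega_0$ one at a time, integrate by parts and use the Cauchy-Schwarz inequality. The resulting terms are bounded by \cite[Lemma 1.9]{BBEGZ}, which gives
\[
\int i\partial(\psi-\psi')\wedge\bar\partial(\psi-\psi')\wedge\omega_v^{n-1}\le C\,I(\psi,\psi')^{2a}B^{1-2a}
\]
for $v$ the average of $0,v_1,\dots,v_k$. In particular $|\cJ_\theta|\le C(1+I)$. Also, if $|u|\le T$ and $\ddb u\le C\omega_0$, then $\chi\wedge\omega^{n-1}$ has bounded total variation, and so
\begin{equation}\label{Rbound}
|\mathcal R(\psi,u)|\le C\big(1+T+I(\psi)\big).
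\end{equation}

A direct comparison of $\cM$ with $\cK_b$ at the same potential is obstructed by small amounts of volume lying extremely close to $D$. We first move this volume away.

\begin{proposition}\label{compare}
Fix $b>0$, and suppose that $\cM$ is bounded below for each $\e$ in a sequence tending to $0$. Then $bm_j\le1$ for all $j$. If $bm_j<1$ for all $j$, then $\cK_b+\kappa I$ is bounded below for every $\kappa>0$.
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\e$.

Suppose first that $bm_j>1$. For $T\ge1$ put $\ell=\log(|\bm s_j|^2+e^{-T})$ and $u=-m_j\ell$. Let $\psi=\kappa\ell+\text{const}$, with $\kappa>0$ small. The form $\ddb\ell$ is the sum of a bounded form and a nonnegative form of rank one and size $O(e^{-\ell})$. Hence $\log f_\psi\le C-\ell$, $\Phi\le C$ and $I(\psi)\le C\kappa^2T$. Moreover
\[
\int(-\ell)\,\omega_\psi^n\ge\kappa\int i\partial\ell\wedge\bar\partial\ell\wedge\omega_0^{n-1}-C\ge C^{-1}\kappa T-C .
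\]
By \eqref{Mform} and \eqref{Rbound}, $\cM\le-C^{-1}(bm_j-1)\kappa T+C(\kappa^2+\e^2)T+C$. Fix $\kappa$ small. Then for all small $\e$ the right hand side tends to $-\infty$ as $T\to\infty$, contrary to the hypothesis.

Now suppose that all $bm_j<1$. It suffices to consider $\psi$ with $\cK_b(\psi)\le0$. Write $f=f_\psi$ and $M=1+I(\psi)$. Then $\int f\log(f|\bphi|^{2b})\,dV\le CM$. The function $|\bphi|^{-2b'}$ is integrable for some $b'>b$. Jensen's inequality with $g=-b'\log|\bphi|^2$ therefore gives
\[
\operatorname{Ent}(f)+\int(-\log|\bphi|^2)f\,dV\le CM .
\]
Put $T=M/\e$. Choose a smooth $\eta:X\to[0,1]$ which is $0$ where $|\bphi|^2\le e^{-T}$ and $1$ where $|\bphi|^2\ge e^{-T/2}$. Then
\[
0<p:=\int(1-\eta)f\,dV\le C\e .
\]
By Yau's theorem there are potentials $\psi',\psi''$ with densities
\[
f'=\eta f+p,\qquad f''=\tfrac12\big(p^{-1}(1-\eta)f+1\big).
\]
Convexity of $t\log t$ gives $\operatorname{Ent}(f')\le CM$ and $\operatorname{Ent}(f'')\le CM/p$. So $I(\psi')\le CM$ and $I(\psi'')\le CM/p$. Using $\psi,\psi'\le0$, and then \eqref{holder} for the pair $\psi,0$, we get
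\[
I(\psi,\psi')\le p\int(-\psi')\,dV+2p\int(-\psi)f''\,dV\le Cp\,M^a(M/p)^{1-a}=Cp^aM .
\]
A second application of \eqref{holder} gives
\begin{equation}\label{Jclose}
|\cJ_\theta(\psi)-\cJ_\theta(\psi')|\le C+C\e^{a^2}M .
\end{equation}

Take $u=-\log(|\bphi|^2+e^{-T})$. Then $\Phi\le1$, $e^{-u}\le2$ and $\ddb u\le C\omega_0$. Also $e^{-u}\le2|\bphi|^2$ on the support of $\eta$. By convexity, and because $f\log(f|\bphi|^{2b})\ge-|\bphi|^{-2b}$,
\[
\begin{aligned}
f'\log(f'e^{-bu})&\le\eta f\log(2\eta fe^{-bu})+p\log(2pe^{-bu})\\
&\le f\log(f|\bphi|^{2b})+|\bphi|^{-2b}+Cf+C .
\end{aligned}
\]
Integrate this, and combine it with \eqref{Mform}, \eqref{Rbound} and \eqref{Jclose}. Since $\e^2T=\e M$, we obtain
\[
\inf\cM\le\cM(\psi',u)\le\cK_b(\psi)+C+C\e^{a^2}\big(1+I(\psi)\big).
\]
It remains to choose $\e$ in the given sequence with $C\e^{a^2}\le\kappa$.
\end{proof}

\subsection{The equivalence}
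Assume now that $D$ is reduced and satisfies ({\bf H}). Let $\mathcal I$ be the set of $b\in(0,1)$ such that $[\omega_0]$ contains a cscK cone metric of angle $2\pi(1-b)$ along $D$. Zheng \cite{Zh2} proved that $b\in(0,1)$ lies in $\mathcal I$ if and only if $\cK_b$ is coercive. Coercivity may be tested on smooth potentials, because potentials of finite energy can be approximated by smooth ones with convergent entropy \cite{BDL}. Since $\cK_b$ is affine in $b$, the set $\mathcal I$ is an interval.

\begin{theorem}[Sharp existence criterion at large volume]\label{thm:sharp}
Let $(X,\omega_0)$ be a compact connected K\"ahler manifold, and let the zero divisor $D$ of $\bphi$ be reduced and satisfy {\rm({\bf H})}. Suppose that $\mathcal I\neq\emptyset$ and that $b>0$ is not an endpoint of $\mathcal I$. For the system \eqref{KYMH} with $\alpha=b/(2\tau)$ and $\omega\in[\omega_0]$, the following are equivalent:
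\begin{enumerate}
\item there is a solution for all sufficiently large $\tau$;
\item there is a solution for an unbounded set of $\tau$;
\item $b<1$, and $[\omega_0]$ contains a cscK cone metric of angle $2\pi(1-b)$ along $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:exist} shows that (3) implies (1), and (1) trivially implies (2). Assume (2), and pick $b_0\in\mathcal I$. We may suppose that $b_0\ne b$. By Theorem \ref{thm:exist} and Lemma \ref{min}, both $\cK+b_0\cV$ and $\cK+b\cV$ are bounded below for each $\e$ in a sequence tending to $0$. The functional $\cV$ does not depend on $b$. So the same holds for $\cK+b'\cV$ whenever $b'$ lies strictly between $b_0$ and $b$.

By Proposition \ref{compare}, $b\le1$, and $\cK_{b'}+\kappa I$ is bounded below for all such $b'$ and all $\kappa>0$. Interpolating with the coercive functional $\cK_{b_0}$ shows that all these $\cK_{b'}$ are coercive. Hence $b$ lies in the closure of $\mathcal I$. It is not an endpoint, so $b\in\mathcal I$.
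\end{proof}

We end with two families of examples, stated for fixed $\alpha,\tau>0$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $A$ be an ample line bundle on a projective manifold, and let $2\alpha\tau<1$. If $k$ is large and $\bphi$ is a generic section of $A^k$, then \eqref{KYMH} has a solution in $\lambda c_1(A)$ for all large $\lambda$.
\item Let $\bphi$ define a smooth hypersurface of degree $d\ge n+2$ in $\mathbb P^n$. Then \eqref{KYMH} has solutions of every sufficiently large volume if $2\alpha\tau<1$, and no solution of large volume if $2\alpha\tau>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the cone metric exists and ({\bf H}) holds by \cite[Theorem 5.2 and Section 2]{AHZ}. So Theorem \ref{thm:exist} applies.

In (2), ({\bf H}) holds because $K_{\mathbb P^n}+D$ is ample. For $(n+1)/d\le b<1$ there is a K\"ahler-Einstein cone metric \cite{JMR}. The K-energy $\cK_0$ is bounded below, so interpolation gives $\mathcal I=(0,1)$. Now apply Theorem \ref{thm:sharp}.
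\end{proof}

\begin{thebibliography}{99}
\bibitem{AGG1} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, \emph{Coupled equations for K\"ahler metrics and Yang-Mills connections}, Geom. Topol. 17 (2013).
\bibitem{AGG2} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, \emph{Gravitating vortices, cosmic strings, and the K\"ahler-Yang-Mills equations}, Comm. Math. Phys. 351 (2017).
\bibitem{AGG3} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, \emph{On the K\"ahler-Yang-Mills-Higgs equations}, Pure Appl. Math. Q. 15 (2019).
\bibitem{AGGP} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali, \emph{Gravitating vortices and the Einstein-Bogomol'nyi equations}, Math. Ann. 379 (2021).
\bibitem{AGGPY} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices and symplectic reduction by stages}, arXiv:2406.03639.
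\bibitem{AHZ} T. Aoi, Y. Hashimoto, K. Zheng, \emph{On uniform log K-stability for constant scalar curvature K\"ahler cone metrics}, arXiv:2110.02518.
\bibitem{BB} R. Berman, B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{BDL} R. Berman, T. Darvas, C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).
\bibitem{Br} S. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990).
\bibitem{CHMY} X. Chen, S. Hastings, J. B. McLeod, Y. Yang, \emph{A nonlinear elliptic equation arising from gauge field theory and cosmology}, Proc. Roy. Soc. London Ser. A 446 (1994).
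\bibitem{Ch} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).
\bibitem{CC} X. X. Chen, J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CG} A. Comtet, G. W. Gibbons, \emph{Bogomol'nyi bounds for cosmic strings}, Nuclear Phys. B 299 (1988).
\bibitem{Do} S. K. Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, arXiv:1102.1196.
\bibitem{Fi} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004).
\bibitem{FPY} M. Garcia-Fernandez, V. P. Pingali, C.-J. Yao, \emph{Gravitating vortices with positive curvature}, arXiv:1911.09616.
\bibitem{GS} B. Guo, J. Song, \emph{Schauder estimates for equations with cone metrics, I and II}, arXiv:1612.00075, arXiv:1809.03116.
\bibitem{JMR} T. Jeffres, R. Mazzeo, Y. Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, Ann. of Math. 183 (2016).
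\bibitem{KT} J. Keller, C. T{\o}nnesen-Friedman, \emph{Nontrivial examples of coupled equations for K\"ahler metrics and Yang-Mills connections}, Cent. Eur. J. Math. 10 (2012).
\bibitem{PY} V. P. Pingali, C.-J. Yao, \emph{Uniqueness for the K\"ahler-Yang-Mills equations}, arXiv:2608.24532.
\bibitem{Yang} Y. Yang, \emph{Prescribing topological defects for the coupled Einstein and Abelian Higgs equations}, Comm. Math. Phys. 170 (1995).
\bibitem{Yao1} C.-J. Yao, \emph{Twisted and singular gravitating vortices}, arXiv:2010.00264.
\bibitem{Yao2} C.-J. Yao, \emph{The dissolving limit and large volume limit of Einstein-Bogomol'nyi metrics}, arXiv:2308.09365.
\bibitem{Zh1} K. Zheng, \emph{Geodesics in the space of K\"ahler cone metrics, II. Uniqueness of constant scalar curvature K\"ahler cone metrics}, arXiv:1709.09616.
\bibitem{Zh2} K. Zheng, \emph{Existence of constant scalar curvature K\"ahler cone metrics, properness and geodesic stability}, arXiv:1803.09506.
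\end{thebibliography}

\end{document}
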